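\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}
\usepackage{cleveref}
\usepackage{thm-restate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}
\newcommand{\Den}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}

\title{Greedy Spanners for Bounded-Degree Faults}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $f$-degree-fault-tolerant ($f$-DFT) $t$-spanner preserves distances up to a factor $t$ after any failures that take at most $f$ neighbors from each vertex. For stretch $2k-1$ the best known size is $f^{1-1/k}n^{1+1/k}$ times a factor exponential in $k$. The optimal size has therefore remained unknown for non-constant stretch.

We remove the exponential factor: a deterministic polynomial-time greedy algorithm outputs an $f$-DFT $(2k-1)$-spanner with $O(k^2f^{1-1/k}n^{1+1/k})$ edges. We also prove that for every stretch $\Omega(\log(n/f))$ the optimal size is $\Theta(fn\log(n/f))$. This is the size needed just to preserve connectivity. Both results hold for weighted graphs and allow edges and vertices to fail together. The analysis builds on the expander-based approach to parallel greedy spanners of Haeupler, Hershkowitz and Tan.
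\end{abstract}

\section{Introduction}

A fault-tolerant spanner is a sparse subgraph that still approximates distances after part of the graph fails. The classical model bounds the total number of failures \cite{CLPR10}. Bodwin, Haeupler and Parter \cite{BHP24} proposed bounding only the number of failures at each vertex, and Parter and Tzalik \cite{PT25} extended this model to failing vertices. The following definition covers both.

\begin{definition}[DFT Spanner]
Let $G=(V,E)$ be a weighted graph. A set $F\subseteq V\cup E$ has \emph{degree at most $f$} if every $x\in V$ has at most $f$ neighbors $y$ with $y\in F$ or $xy\in F$. A subgraph $H=(V,E')$ is an \emph{$f$-DFT $t$-spanner} of $G$ if, for every such $F$ and all vertices $u,v\notin F$,
\[
d_{H-F}(u,v)\le t\cdot d_{G-F}(u,v).
\]
\end{definition}

\noindent (Notation is collected in \Cref{sec:notation}.) Already for $f=1$, an entire perfect matching may fail.

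For edge faults, \cite{BHP24} proved that $f$-DFT $(2k-1)$-spanners with $C_k\cdot f^{1-1/k}n^{1+1/k}$ edges exist, where $C_k$ grows at least exponentially in $k$. Their polynomial-time version loses a further polylogarithmic factor. The dependence on $f$ and $n$ is optimal. This was first known under the Erd\H{o}s girth conjecture, and Bodwin and Lopez \cite{BL26} recently proved it unconditionally.

The factor $C_k$ matters once $k$ grows, since no choice of $k$ brings the bound below $fn\cdot 2^{\Omega(\sqrt{\log(n/f)})}$. Expander routing gives sparser subgraphs, but it loses in the stretch and does not give tight size bounds \cite{BHP24,CP25}. If one asks only to preserve connectivity, then $\Theta(fn\log(n/f))$ edges are necessary and sufficient \cite{PT25}.

This leaves two questions. Is the exponential dependence on $k$ needed? And does logarithmic stretch cost more edges than connectivity does?

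\subsection{Our Results}

We answer both questions in the negative. Our algorithm keeps an edge when the short paths between its endpoints can be cut, possibly fractionally, with a small budget at each vertex.

\begin{definition}[Blocker]\label{def:blocker}
Let $u\neq v$ be vertices of a graph $H$. An \emph{$(f,t)$-blocker for $u,v$ in $H$} assigns a value $b(x,y)\in[0,1]$ to each arc $(x,y)$ of $H$ so that:
\begin{itemize}
\item $\sum_y b(x,y)\le f$ for every vertex $x$; and
\item whenever a walk from $u$ and a walk from $v$ end at the same vertex and have at most $t$ edges in total, the values on their arcs sum to at least $1$.
\end{itemize}
The blocker is \emph{integral} if all of its values are $0$ or $1$.
\end{definition}

\begin{algorithm}[H]
\caption{Greedy Algorithm for $f$-DFT $t$-Spanners}\label{alg:greedy}
\begin{algorithmic}[0]
\State \textbf{Input:} Weighted graph $G=(V,E)$ and integers $f,t\ge1$
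\State $H\gets(V,\emptyset)$
\For{$uv\in E$ in order of non-decreasing weight}
  \If{$u,v$ have an $(f,t)$-blocker in $H$} add $uv$ to $H$ \EndIf
\EndFor
\State \Return $H$
\end{algorithmic}
\end{algorithm}

\noindent The test is a linear program. The \emph{integral variant} of \Cref{alg:greedy} tests for an integral blocker instead, and may take exponential time.

Our first result makes the dependence on $k$ quadratic. Unless stated otherwise, hidden constants are absolute.

\begin{restatable}{theorem}{thmExact}\label{thm:exact}
For all integers $k\ge1$ and $1\le f\le n$, every weighted $n$-vertex graph has an $f$-DFT $(2k-1)$-spanner with $O(k^2 f^{1-1/k}n^{1+1/k})$ edges. It can be computed in deterministic polynomial time.
\end{restatable}

\noindent For fixed $k$ this gives the optimal size in polynomial time, with no logarithmic loss. A modest increase in stretch makes the dependence on $k$ linear.

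\begin{restatable}{theorem}{thmLinear}\label{thm:linear}
For all integers $k\ge1$ and $1\le f\le n$, every weighted $n$-vertex graph has an $f$-DFT spanner with stretch $O\big(k\log\big(2+\frac{\log(n/f)}{k}\big)\big)$ and $O(k f^{1-1/k}n^{1+1/k})$ edges.
\end{restatable}

\noindent When $k=\Omega(\log(n/f))$ the increase in stretch is a constant factor, and we obtain a tight bound.

\begin{restatable}{theorem}{thmTight}\label{thm:tight}
Fix $\eps>0$. For all $1\le f\le n/2$ and $t\ge\max(1,\eps\log(n/f))$, the worst-case size of a sparsest $f$-DFT $t$-spanner of an $n$-vertex graph is $\Theta_\eps(fn\log(n/f))$.

In deterministic polynomial time one can compute an $f$-DFT spanner with stretch $O(\log(n/f))$ and $O(fn\log(n/f)\log\log(4n/f))$ edges.
\end{restatable}

\noindent The new part of \Cref{thm:tight} is the upper bound; the lower bound is the one for connectivity \cite{PT25}. We do not determine the exact dependence on $k$ when $1\ll k\ll\log(n/f)$.

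\paragraph*{Analysis Overview.}
We follow the strategy that Haeupler, Hershkowitz and Tan \cite{HHT23} used for parallel greedy spanners. If a greedy output were dense, it would have a subgraph in which short paths are hard to destroy. The edges of that subgraph that were added last would then not have been added. Their subgraph comes from a length-constrained expander decomposition \cite{HRG22}. They analyze it with weights that decay exponentially in the distance, using the logarithm of the total weight as a potential.

Their routing guarantee limits the flow on each single edge. This does not suffice against a fault set with up to $fn/2$ edges chosen separately for each insertion. We keep their last-edge argument and their exponential weights, but choose the subgraph differently. We put weights on the vertices to maximize a density in which an edge counts as half the harmonic mean of the weights of its endpoints. This mean has two useful properties:
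\begin{itemize}
\item It is at most the smaller weight, so failures at a vertex cost only in proportion to that vertex's own weight.
\item It is smooth, so tilting the weights by $e^{-\beta\cdot\mathrm{distance}}$ costs order $\beta^2$ rather than $\beta$.
\end{itemize}
Together these show that, whatever the faults, a small ball around any vertex holds most of the weight. This gives \Cref{thm:linear,thm:tight}. For the exact stretch $2k-1$ in \Cref{thm:exact}, we apply the last-edge argument to every closed walk of length at most $2k$ and count the walks.

\paragraph*{Applications and Additional Related Work.}
Our structural lemma (\Cref{lem:robust}) does not refer to spanners. It finds a high-degree subgraph whose diameter stays small under every fault set of bounded degree.

The parallel greedy graphs of \cite{HHT23} are a special case of the graphs we study, with $f=1$: the earlier edges of the same matching form a blocker. Their size bound was sharpened in \cite{BHHT25,PoT26}. Those graphs have one blocker for a whole matching, while ours may have an unrelated blocker for each edge.

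Several ingredients come from earlier work. Recording the fault set that caused each insertion is the blocking-set method of Bodwin and Patel \cite{BP19}. Relaxing the greedy test to get polynomial time goes back to Dinitz and Robelle \cite{DR20} and is used in \cite{BHP24}. The difference here is that we bound the size directly from fractional blockers and never round them. Trading density against size to choose a subgraph is familiar from sublinear expanders \cite{KS96}. The iteration in \Cref{sec:robustProof} is a discrete form of Herbst's argument for log-Sobolev inequalities \cite{Led01}. The Cauchy--Schwarz step in \Cref{sec:walks} adapts Janzer's method for counting cycles with a conflict \cite{Jan23}, with the degree weights of Kim, Lee, Liu and Tran \cite{KLLT24}.

\section{Notation and Conventions}\label{sec:notation}

\paragraph*{Graphs.}
Graphs are simple and undirected, and edge weights are positive. We write $d_G$ for weighted distance and $\Gamma(x)$ for the set of neighbors of $x$. The graph $G-F$ is obtained by deleting the vertices and edges in $F$. Edge weights play a role only in \Cref{sec:spanners}. We write $\log$ for the base-$2$ logarithm and $z_+$ for $\max(z,0)$.

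\paragraph*{Walks.}
Each edge $xy$ gives two \emph{arcs}, $(x,y)$ and $(y,x)$. A walk $(x_0,\dots,x_i)$ has the arcs $(x_0,x_1),\dots,(x_{i-1},x_i)$, counted with multiplicity. It may repeat vertices, and it may have no edges.

\paragraph*{Arboricity.}
The arboricity of a graph is the least number of forests that cover its edges. Suppose that every subgraph has a vertex of degree at most $D$. Removing such vertices one at a time shows that the arboricity is at most $D$ and that there are at most $Dn$ edges.

\section{High Degree Subgraphs without Blockers}\label{sec:robust}

This section shows that a nearly regular graph of large degree has a subgraph in which no pair of vertices can be blocked.

\begin{restatable}{lemma}{robustLemma}\label{lem:robust}
Let $H$ be a graph with $n$ vertices, maximum degree at most $\Delta$, and at least $n\Delta/8>0$ edges. Let $k,g\ge1$ be integers, let $M\ge16n/\Delta$, and put
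\[
\tau:=\frac{\Delta}{16M^{1/k}},\qquad B:=1+\frac{\ln M}{k}.
\]
Let $t\ge400k(1+\ln B)$ be an integer. Then $H$ has a non-empty induced subgraph $H'$ of minimum degree at least $\tau$ such that:
\begin{enumerate}
\item \textbf{Integral Blockers:} if $\tau\ge60kg$, no two vertices of $H'$ have an integral $(g,t)$-blocker in $H'$;
\item \textbf{Fractional Blockers:} if $\tau\ge2Bgt\ln(Bt)$, no two vertices of $H'$ have a $(g,t)$-blocker in $H'$.
\end{enumerate}
\end{restatable}

\noindent Since $H$ has at most $n^2/2$ edges, we have $\Delta\le4n$. Hence $M\ge4$ and $B\ge1$. We keep these parameters throughout the section.

\subsection{Preliminary: The Harmonic Density}

\begin{definition}[Harmonic Density]
For vertex weights $a:V(H)\to\mathbb R_{\ge0}$, let
\[
\Den(a):=\sum_{xy\in E(H)}\frac{a_xa_y}{a_x+a_y},
\]
where a term with $a_x=a_y=0$ is $0$.
\end{definition}

The function $\Den$ is continuous and satisfies $\Den(\lambda a)=\lambda\Den(a)$ for $\lambda\ge0$. Fix $a$ and let $U$ be its support. All sums over vertices and neighbors in this section are taken in $H[U]$. For each arc $(x,y)$ of $H[U]$ and each $x\in U$, define
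\[
r_{xy}:=\frac{a_y^2}{(a_x+a_y)^2}\le\min\Big(1,\frac{a_y}{a_x}\Big),
\qquad
\tau_x:=\sum_{y\in\Gamma(x)}r_{xy}.
\]
Then $\tau_x=\partial\Den/\partial a_x$. Since $a_xr_{xy}+a_yr_{yx}=a_xa_y/(a_x+a_y)$, we also have
\begin{equation}\label{eq:euler}
\sum_x a_x\tau_x=\Den(a).
\end{equation}

The next claim bounds the density that is lost when we reweight. We write $a\phi$ for the pointwise product.

\begin{claim}\label{clm:reweight}
For every $\phi:U\to\mathbb R_{>0}$,
\[
\Den(a\phi)\ge\sum_x a_x\phi_x\sum_{y\in\Gamma(x)}r_{xy}\Big(1-\big(1-\phi_y/\phi_x\big)_+^2\Big).
\]
\end{claim}
\begin{proof}
Consider an edge $xy$ of $H[U]$, with its endpoints named so that $\phi_x\ge\phi_y$. We use the identity
\[
(a_y\phi_x+a_x\phi_y)(a_x\phi_x+a_y\phi_y)-(a_x+a_y)^2\phi_x\phi_y=a_xa_y(\phi_x-\phi_y)^2.
\]
It gives
\begin{align*}
a_x\phi_xr_{xy}+a_y\phi_yr_{yx}-\frac{a_x\phi_x\cdot a_y\phi_y}{a_x\phi_x+a_y\phi_y}
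&=\frac{a_x^2a_y^2(\phi_x-\phi_y)^2}{(a_x+a_y)^2(a_x\phi_x+a_y\phi_y)}\\
&\le a_x\phi_xr_{xy}\,(1-\phi_y/\phi_x)^2.
\end{align*}
The inequality drops $a_y\phi_y$ from the denominator. Summing over the edges proves the claim.
\end{proof}

\subsection{Existence of Extremal Weights}

We now choose the weights. Put
\[
\alpha:=\frac1{k+1},\qquad p:=\frac1{1+\alpha}=\frac{k+1}{k+2}.
\]
By compactness, some probability distribution $\mu$ on $V(H)$ maximizes $\Den(\mu^{1+\alpha})$. Fix such a $\mu$. Let $a:=\mu^{1+\alpha}$ and $\Lambda:=\Den(a)$. Let $U$ be the support of $\mu$, and let $H':=H[U]$.

\begin{lemma}\label{lem:extremal}
The following hold for every $x\in U$.
\begin{enumerate}
\item $a_x\tau_x=\Lambda\mu_x$.
\item $r_{xy}\le\mu_y/\mu_x$ for every neighbor $y\in U$ of $x$.
\item $\tau_x\ge\tau$ and $\mu_x\tau_x\ge16^{-k}/M$.
\end{enumerate}
Moreover, every $\phi:U\to\mathbb R_{>0}$ satisfies
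\begin{equation}\label{eq:max}
\Den(a\phi)\le\Lambda\Big(\sum_x\mu_x\phi_x^{\,p}\Big)^{1/p}.
\end{equation}
\end{lemma}
\begin{proof}
A small amount of probability can be moved in either direction between any two vertices of $U$. So the partial derivatives $(1+\alpha)\mu_x^\alpha\tau_x$ of the objective are equal on $U$. By \eqref{eq:euler}, the $\mu$-average of $\mu_x^\alpha\tau_x$ is $\Lambda$. Therefore
\begin{equation}\label{eq:first}
\mu_x^\alpha\tau_x=\Lambda\qquad\text{for all }x\in U,
\end{equation}
which is the first item. The second item holds because $r_{xy}\le\min(1,(\mu_y/\mu_x)^{1+\alpha})\le\mu_y/\mu_x$.

For the third item, the uniform distribution shows that
\[
\Lambda\ge\frac{|E(H)|}{2n^{1+\alpha}}\ge\frac{\Delta}{16n^{\alpha}},
\qquad\text{and so}\qquad
\Lambda^{k+1}\ge\frac{(\Delta/16)^{k+1}}{n}\ge\frac{(\Delta/16)^k}{M}.
\]
Raising \eqref{eq:first} to the power $k+1$ now gives
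\[
(\mu_x\tau_x)\cdot\tau_x^{\,k}\ge\frac{(\Delta/16)^k}{M}.
\]
Summing the second item over $y$ shows that $\mu_x\tau_x\le1$, and hence $\tau_x\ge\tau$. Since $r_{xy}\le1$, we have $\tau_x\le\Delta$, and hence $\mu_x\tau_x\ge16^{-k}/M$.

Finally, let $S:=\sum_x\mu_x\phi_x^{\,p}$. Then $\mu':=\mu\phi^p/S$ is a probability distribution with $(\mu')^{1+\alpha}=a\phi/S^{1/p}$. Maximality of $\mu$ gives \eqref{eq:max}.
\end{proof}

\subsection{High Degree Subgraphs without Blockers (\Cref{lem:robust} Proof)}\label{sec:robustProof}

\robustLemma*
\begin{proof}
We use the subgraph $H'$ chosen above. Each $x\in U$ has degree at least $\tau_x\ge\tau$ in $H'$.

Suppose that $b$ is a $(g,t)$-blocker for $u,v$ in $H'$, and that we are in one of the two cases of the lemma. Give each arc the length
\[
\ell(x,y):=1+t\cdot b(x,y).
\]
We will show that more than half of $\mu$ lies within distance $t/2$ of $u$. The same then holds for $v$, and this will contradict the definition of a blocker.

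Let $\rho(x)$ be the directed $\ell$-distance from $u$ to $x$ in $H'$, truncated at $t$. Then $\rho(u)=0$, and $\rho(y)\le\rho(x)+\ell(x,y)$ for every arc. For $0<\beta\le B$, define
\[
Z(\beta):=\sum_x\mu_xe^{-\beta\rho(x)},\qquad
R(\beta):=-\frac{\ln Z(\beta)}{\beta},\qquad
\eta(\beta):=\max_x\sum_{y\in\Gamma(x)}\min\big(1,\beta t\,b(x,y)\big).
\]
We always have $\eta(\beta)\le\beta tg$. If $b$ is integral, then also $\eta(\beta)\le g$. So in both cases $\eta(\beta)\le\tau/2$.

We first bound $R(B)$, and then show that $R$ grows slowly as $\beta$ decreases.

\begin{claim}\label{clm:start}
$R(B)\le6k$.
\end{claim}
\begin{proof}
We count only the neighbors of $u$. By \Cref{lem:extremal}, and since $e^{-z}\ge1-\min(1,z)$ and $r_{uy}\le1$,
\[
Z(B)\ge\mu_ue^{-B}\sum_{y\in\Gamma(u)}r_{uy}e^{-Bt\,b(u,y)}
\ge\mu_ue^{-B}\big(\tau_u-\eta(B)\big)\ge\frac{e^{-B}}{2\cdot16^{k}M}.
\]
As $B\ge1$ and $\ln M\le kB$, we get $R(B)\le1+\ln2+k\ln16+k\le6k$.
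\end{proof}

\begin{claim}\label{clm:step}
For $0<\beta\le B$,
\[
R(p\beta)\le R(\beta)+\min(1,\beta)+\frac{2\eta(\beta)}{\tau\beta}.
\]
\end{claim}
\begin{proof}
For $z\ge0$, let $c(z):=1-(1-e^{-z})^2$. Then $c(0)=1$ and
\[
0\le\frac{d}{dz}\big(-\ln c(z)\big)=\frac{2-2e^{-z}}{2-e^{-z}}\le\min(1,2z).
\]
It follows that
\[
-\ln c(\beta)\le\min(\beta,\beta^2)
\qquad\text{and}\qquad
c(\beta+z)\ge c(\beta)e^{-z}\ge c(\beta)\big(1-\min(1,z)\big).
\]

Take $\phi_x:=e^{-\beta\rho(x)}$. Every arc has $\phi_y/\phi_x\ge e^{-\beta\ell(x,y)}$, and so
\[
1-(1-\phi_y/\phi_x)_+^2\ge c\big(\beta+\beta t\,b(x,y)\big)\ge c(\beta)\Big(1-\min\big(1,\beta t\,b(x,y)\big)\Big).
\]
We substitute this into \Cref{clm:reweight}. Using $r_{xy}\le1$, $\tau_x\ge\tau$ and $a_x\tau_x=\Lambda\mu_x$, we obtain
\[
\Den(a\phi)\ge c(\beta)\sum_xa_x\phi_x\big(\tau_x-\eta(\beta)\big)\ge c(\beta)\Big(1-\frac{\eta(\beta)}{\tau}\Big)\Lambda Z(\beta).
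\]
On the other hand, \eqref{eq:max} says that $\Den(a\phi)\le\Lambda Z(p\beta)^{1/p}$. Now cancel $\Lambda$, take logarithms and divide by $-\beta$. The claim follows because $-\ln(1-z)\le2z$ for $0\le z\le1/2$.
\end{proof}

Let $\beta_i:=p^iB$, and let $I$ be the first index with $\beta_I\le4/t$. Since $B>4/t$ and $p\ge2/3$,
\[
\frac{8}{3t}<\beta_I\le\frac4t .
\]
We sum \Cref{clm:step} over $\beta_0,\dots,\beta_{I-1}$. Note that $1/\ln(1/p)\le1/(1-p)=k+2\le3k$.

At most $1+3k\ln B$ of the $\beta_i$ exceed $1$, and the remaining ones sum to at most $3k$. So
\[
\sum_{i<I}\min(1,\beta_i)\le4k(1+\ln B).
\]
It remains to sum the terms that involve $\eta$. In the integral case $\beta_{I-1}>4/t$, and a geometric series gives
\[
\sum_{i<I}\frac{2\eta(\beta_i)}{\tau\beta_i}\le\frac{2g}{\tau}\cdot\frac t4\cdot3k\le\frac t{40}.
\]
In the fractional case $I\le1+3k\ln(Bt/4)\le3k\ln(Bt)$, and so
\[
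\sum_{i<I}\frac{2\eta(\beta_i)}{\tau\beta_i}\le\frac{2tg}{\tau}\cdot3k\ln(Bt)\le3k\le\frac t{40}.
\]
Together with \Cref{clm:start}, both cases give
\[
R(\beta_I)\le10k(1+\ln B)+\frac t{40}\le\frac t{20},
\qquad\text{and hence}\qquad
Z(\beta_I)\ge e^{-1/5}>0.8 .
\]
If the set $\{x:\rho(x)\le t/2\}$ had $\mu$-measure at most $1/2$, we would have $Z(\beta_I)\le\frac12+\frac12e^{-4/3}<0.7$. So its measure exceeds $1/2$.

The same argument applies with $v$ in place of $u$. Thus some vertex is within $\ell$-distance $t/2$ of both $u$ and $v$. Take the two shortest walks to it. Let $h$ be their total number of edges, and let $s$ be the total $b$-value of their arcs. Then $h+ts\le t$, and $h\ge1$ because $u\ne v$. So $h\le t$ and $s<1$, which contradicts \Cref{def:blocker}.
\end{proof}

\section{Bounding the Arboricity of Blocked Graphs}

We now bound the density of the graphs that \Cref{alg:greedy} can produce. The following definition isolates the property that we need.

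\begin{definition}[Blocked Graph]
A graph $H$ is \emph{$(f,t)$-blocked} if its edges can be ordered so that the endpoints of each edge $e$ have an $(f,t)$-blocker in the graph formed by the edges before $e$. It is \emph{integrally $(f,t)$-blocked} if these blockers can be chosen integral.
\end{definition}

\begin{restatable}{theorem}{thmLong}\label{thm:long}
Let $k\ge1$ and $1\le f\le n$ be integers, and put
\[
M:=\frac{32n}{f},\qquad B:=1+\frac{\ln M}{k},\qquad t:=\lceil400k(1+\ln B)\rceil.
\]
Every $(f,t)$-blocked graph on $n$ vertices has arboricity at most $32(f+1)M^{1/k}Bt\ln(Bt)$. If it is integrally $(f,t)$-blocked, its arboricity is at most $960k(f+1)M^{1/k}$.
\end{restatable}

\begin{restatable}{theorem}{thmShort}\label{thm:short}
For integers $k,f\ge1$, every $(f,2k-1)$-blocked graph on $n$ vertices has arboricity at most $16k^2(f+1)^{1-1/k}n^{1/k}$.
\end{restatable}

\subsection{Preliminary: Subgraphs, Last Edges and Vertex Splitting}

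We begin with two facts about blocked graphs. Both remain true with the word ``integral'' added throughout.

\begin{lemma}\label{lem:last}
Let $H$ be $(f,t)$-blocked. Then every subgraph of $H$ is $(f,t)$-blocked. Moreover, each edge $e=uv$ has a function $b_e$ from the arcs of $H$ to $[0,1]$ such that:
\begin{itemize}
\item $\sum_yb_e(x,y)\le f+1$ for every vertex $x$; and
\item $b_e$ is an $(f+1,t)$-blocker for $u,v$ in every subgraph whose last edge is $e$.
\end{itemize}
\end{lemma}
\begin{proof}
Restricting the order and the blockers to a subgraph proves the first statement. To define $b_e$, start from the blocker of $e$. Give the two arcs of $e$ the value $1$, and give the arcs of later edges the value $0$. In a subgraph whose last edge is $e$, a pair of walks either uses $e$ or uses only earlier edges. In both cases the second condition of \Cref{def:blocker} holds.
\end{proof}

\begin{lemma}\label{lem:split}
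Let $H$ be an $(f,t)$-blocked graph with $n$ vertices and average degree $\bar\Delta\ge1$, and let $\Delta:=\lceil\bar\Delta\rceil$. Then there is an $(f,t)$-blocked graph with $2n$ vertices, maximum degree at most $\Delta$, and at least $2n\Delta/8$ edges.
\end{lemma}
\begin{proof}
Replace each vertex $x$ by $\lceil\deg(x)/\Delta\rceil$ copies. Distribute its edges among them so that each copy receives at most $\Delta$. This creates at most $n+n\bar\Delta/\Delta\le2n$ vertices, and we add isolated vertices to reach exactly $2n$. The number of edges is still $n\bar\Delta/2\ge n\Delta/4$.

Keep the order of the edges, and let each arc keep its value in every blocker. The arcs leaving a copy of $x$ correspond to distinct arcs leaving $x$, so the budgets are respected. Two walks that meet in the new graph project to two walks that meet in $H$ and use the same arcs. So the blockers remain blockers.
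\end{proof}

\subsection{Arboricity from Subgraphs without Blockers (\Cref{thm:long} Proof)}

\thmLong*
\begin{proof}
Let $D$ be the claimed bound, and note that $D\ge f$. It suffices to show that every subgraph has average degree less than $D$. Suppose instead that some subgraph on $n'\le n$ vertices has average degree at least $D$.

By \Cref{lem:last,lem:split}, we obtain a blocked graph with $2n'$ vertices, maximum degree at most some $\Delta\ge D$, and at least $2n'\Delta/8$ edges. Since $\Delta\ge f$, we have $M\ge16\cdot2n'/\Delta$. So \Cref{lem:robust} applies with $g:=f+1$. The inequality $\Delta\ge D$ gives $\tau\ge2Bgt\ln(Bt)$ in the general case, and $\tau\ge60kg$ in the integral case.

Let $H'$ be the subgraph given by \Cref{lem:robust}. Its minimum degree is positive, so it has a last edge $e$. By \Cref{lem:last}, the endpoints of $e$ have a $(g,t)$-blocker in $H'$, which is integral in the integral case. This contradicts \Cref{lem:robust}.
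\end{proof}

\subsection{Arboricity from Closed Walks (\Cref{thm:short} Proof)}\label{sec:walks}

\thmShort*
\begin{proof}
By \Cref{lem:last}, it suffices to bound the minimum degree $\delta\ge1$ of an $(f,2k-1)$-blocked graph $H$ on at most $n$ vertices. Let $g:=f+1$, and let $b_e$ be the functions from \Cref{lem:last}.

Define the symmetric matrix $N$ by $N(x,y):=1/\sqrt{\deg(x)\deg(y)}$ for edges $xy$, and $N(x,y):=0$ otherwise. For a walk $W$, let $N(W)$ be the product of the entries of $N$ along $W$. Put
\[
h_j:=\operatorname{tr}N^{2j}=\sum_{x,z}N^j(z,x)^2 .
\]
This is the sum of $N(W)$ over all closed walks $W$ with $2j$ edges. Every vertex $y$ satisfies
\begin{equation}\label{eq:row}
\sum_xN(x,y)^2\le1/\delta,
\end{equation}
so $h_1\le n/\delta$. Also $h_k\ge1$, because $N$ is symmetric and has the eigenvalue $1$.

We will show that
\begin{equation}\label{eq:rec}
h_j\le\frac{16j^2g}{\delta}\,h_{j-1}\qquad\text{for }2\le j\le k.
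\end{equation}
These bounds give $1\le h_k\le n(16k^2g)^{k-1}/\delta^k$, and the theorem follows.

To prove \eqref{eq:rec}, write a closed walk as $W=(x_i)_{i\in\mathbb Z_{2j}}$. For a walk $P$, let $e(P)$ be the edge of $P$ that comes last in the order of $H$. Define
\[
\chi(W):=b_{e(x_0,\dots,x_j)}(x_j,x_{j+1}).
\]
In words, we take the blocker of the latest edge in the first half of $W$ and evaluate it on the arc that follows this half. For $c\in\mathbb Z_{2j}$ and $\sigma\in\{1,-1\}$, let $W^{c,\sigma}:=(x_{c+\sigma i})_{i\in\mathbb Z_{2j}}$.

\begin{claim}\label{clm:cover}
Every closed walk $W$ with $2j$ edges satisfies $\sum_{c,\sigma}\chi(W^{c,\sigma})\ge1$.
\end{claim}
\begin{proof}
The sum does not change when we rotate $W$. So assume that $e:=e(W)$ is the edge $x_0x_1$. The walks $(x_1,x_2,\dots,x_{j+1})$ and $(x_0,x_{-1},\dots,x_{-(j-1)})$ start at the two endpoints of $e$ and end at the same vertex. They have $2j-1\le2k-1$ edges in total. By \Cref{lem:last},
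\[
\sum_{i=1}^{j}b_e(x_i,x_{i+1})+\sum_{i=0}^{j-2}b_e(x_{-i},x_{-i-1})\ge1 .
\]
For $1\le i\le j$, the first half of $W^{i-j,1}$ is $(x_{i-j},\dots,x_i)$. It contains $e$, so $e$ is its latest edge, and $\chi(W^{i-j,1})=b_e(x_i,x_{i+1})$.

For $0\le i\le j-2$, the first half of $W^{j-i,-1}$ is $(x_{j-i},\dots,x_{-i})$. It also contains $e$, so $\chi(W^{j-i,-1})=b_e(x_{-i},x_{-i-1})$. These $2j-1$ pairs $(c,\sigma)$ are distinct and $\chi\ge0$, so the claim follows.
\end{proof}

Each of the $4j$ maps $W\mapsto W^{c,\sigma}$ is a bijection on closed walks that preserves $N(W)$. Thus \Cref{clm:cover} gives
\[
h_j\le4j\sum_WN(W)\chi(W).
\]
We split $W$ into its first half $P$ from $z$ to $x$, the next arc $(x,y)$, and a walk with $j-1$ edges from $y$ back to $z$. The values of $b_e$ lie in $[0,1]$, so $\sum_yb_e(x,y)^2\le g$ for all $e$ and $x$. Applying Cauchy--Schwarz first over $y$ and then over $(z,x)$, we get
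\begin{align*}
\sum_WN(W)\chi(W)
&=\sum_{z,x}\ \sum_{P:z\to x}N(P)\sum_yb_{e(P)}(x,y)\,N(x,y)\,N^{j-1}(y,z)\\
&\le\sqrt g\,\sum_{z,x}N^j(z,x)\Big(\sum_yN(x,y)^2N^{j-1}(y,z)^2\Big)^{1/2}\\
&\le\sqrt{g\,h_j}\,\Big(\sum_{y,z}N^{j-1}(y,z)^2\sum_xN(x,y)^2\Big)^{1/2}\\
&\le\sqrt{g\,h_jh_{j-1}/\delta}.
\end{align*}
The last step uses \eqref{eq:row}. Hence $h_j\le4j\sqrt{g\,h_jh_{j-1}/\delta}$, which rearranges to \eqref{eq:rec}.
\end{proof}

\section{Sparse DFT Spanners from Greedy (\Cref{thm:exact,thm:linear,thm:tight} Proofs)}\label{sec:spanners}

It remains to check that the algorithm is correct and efficient, and to choose its parameters.

\begin{lemma}\label{lem:alg}
\Cref{alg:greedy} outputs an $(f,t)$-blocked $f$-DFT $t$-spanner, in deterministic time polynomial in $t$ and the input size. Its integral variant outputs an integrally $(f,t)$-blocked $f$-DFT $t$-spanner.
\end{lemma}
\begin{proof}
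The order of insertion shows that the output $H$ is blocked, and integrally so for the integral variant.

For the stretch, fix a set $F$ of degree at most $f$. Let $uv$ be an edge of $G-F$ that was rejected, and let $H_0$ be the graph that had been built at that time. Suppose that $H_0-F$ has no $u$--$v$ path with at most $t$ edges. On the arcs of $H_0$, set $b(x,y):=1$ if $xy\in F$ or $y\in F$, and $b(x,y):=0$ otherwise. Then $\sum_yb(x,y)\le f$ for all $x$.

Consider walks from $u$ and from $v$ that meet and have at most $t$ edges in total. They must contain an edge or a vertex of $F$. Such a vertex is neither $u$ nor $v$, so it is the head of one of their arcs. Hence $b$ is an integral blocker, and either variant would have added $uv$.

So $H_0-F$ has a $u$--$v$ path with at most $t$ edges, none of them heavier than $uv$. Replacing each rejected edge on a shortest path of $G-F$ by such a path shows that $H$ is an $f$-DFT $t$-spanner.

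For the running time, we write the test as a linear program. Its variables are the values $b(x,y)\in[0,1]$, together with $\pi^w_i(z)$ for $w\in\{u,v\}$, $0\le i\le t$ and $z\in V$. Its constraints are
\[
\sum_yb(x,y)\le f,\qquad \pi^w_0(w)\le0,\qquad \pi^w_{i+1}(y)\le\pi^w_i(x)+b(x,y),
\]
and $\pi^u_i(z)+\pi^v_j(z)\ge1$ whenever $i+j\le t$.

In a feasible solution, $\pi^w_i(z)$ is at most the $b$-value of every $i$-edge walk from $w$ to $z$. So $b$ is a blocker. Conversely, given a blocker, let $\pi^w_i(z)$ be the least $b$-value of such a walk, truncated at $1$, and let it be $1$ if there is no such walk. This is a feasible solution. The program has size polynomial in $n$ and $t$.
\end{proof}

\thmExact*
\begin{proof}
If $k\ge n$, output $G$. Otherwise run \Cref{alg:greedy} with $t=2k-1$, and apply \Cref{lem:alg} and \Cref{thm:short}.
\end{proof}

\thmLinear*
\begin{proof}
Run the integral variant with the value of $t$ from \Cref{thm:long}, which is $O\big(k\log\big(2+\frac{\log(n/f)}{k}\big)\big)$. By \Cref{lem:alg} and \Cref{thm:long}, the output has at most $960k(f+1)(32n/f)^{1/k}n=O(kf^{1-1/k}n^{1+1/k})$ edges.
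\end{proof}

\thmTight*
\begin{proof}
Write $L:=\log(n/f)\ge1$.

\emph{Upper bound.} Let $C$ be the constant in the stretch bound of \Cref{thm:linear}. Choose $\theta=\theta(\eps)\in(0,1)$ with $C\theta\log(2+2/\theta)\le\eps$. If $\theta L<1$, then $G$ itself has at most $n^2\le2^{1/\theta}fn$ edges. Otherwise take $k:=\lfloor\theta L\rfloor\ge\theta L/2$. Then \Cref{thm:linear} gives stretch at most $\eps L$ with $O(2^{2/\theta}fnL)$ edges.

\emph{Lower bound.} We include the standard construction for completeness. Let $r:=\lfloor L\rfloor$. Replace each vertex of the $r$-dimensional hypercube by $f$ copies, and each edge by a complete bipartite graph. Add isolated vertices to reach $n$. The resulting graph $G$ has $rf^22^{r-1}\ge rfn/4$ edges.

Given an edge $e$, let $F$ consist of all other edges in the same coordinate direction. Then $F$ has degree at most $f$, and $e$ is a bridge of $G-F$. So every $f$-DFT spanner of finite stretch contains every edge of $G$.

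\emph{Polynomial time.} Apply \Cref{thm:long} with $k:=\lceil\ln M\rceil$. Then $M^{1/k}\le e$, $B\le2$ and $t=O(L)$. By \Cref{lem:alg}, \Cref{alg:greedy} runs in polynomial time and outputs an $f$-DFT $t$-spanner. It has $O(fnt\ln t)=O(fnL\log\log(4n/f))$ edges.
\end{proof}

\section{Conclusion and Future Directions}

We have shown that spanners for bounded-degree faults need only a quadratic dependence on the stretch. Once the stretch is logarithmic, they are as sparse as subgraphs that merely preserve connectivity.

Two gaps remain. The first is the dependence on $k$ at stretch exactly $2k-1$. The hypercube construction shows that a factor $k$ is necessary when $k=\Theta(\log(n/f))$, and we do not know whether $O(kf^{1-1/k}n^{1+1/k})$ edges always suffice. The proof of \Cref{thm:short} uses the budget only through the bound $\sum_yb_e(x,y)^2\le f+1$, which leaves room for improvement. The second gap is algorithmic. Our tight bound uses integral blockers, and the polynomial-time version loses a $\log\log$ factor. It would be interesting to remove this loss.

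\begin{thebibliography}{BHHT25}

\bibitem[BHHT25]{BHHT25} G.~Bodwin, B.~Haeupler, D~E.~Hershkowitz and Z.~Tan. Simple length-constrained expander decompositions. arXiv preprint, 2025.

\bibitem[BHP24]{BHP24} G.~Bodwin, B.~Haeupler and M.~Parter. Fault-tolerant spanners against bounded-degree edge failures: Linearly more faults, almost for free. In \emph{SODA}, 2024.

\bibitem[BL26]{BL26} G.~Bodwin and A.~Lopez. Unconditional lower bounds for degree fault tolerant spanners. arXiv:2607.07576, 2026.

\bibitem[BP19]{BP19} G.~Bodwin and S.~Patel. A trivial yet optimal solution to vertex fault tolerant spanners. In \emph{PODC}, 2019.

\bibitem[CLPR10]{CLPR10} S.~Chechik, M.~Langberg, D.~Peleg and L.~Roditty. Fault tolerant spanners for general graphs. \emph{SIAM Journal on Computing}, 2010.

\bibitem[CP25]{CP25} J.~Chuzhoy and M.~Parter. Fully dynamic algorithms for graph spanners via low-diameter router decomposition. In \emph{SODA}, 2025. arXiv:2601.20718.

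\bibitem[DR20]{DR20} M.~Dinitz and C.~Robelle. Efficient and simple algorithms for fault-tolerant spanners. In \emph{PODC}, 2020.

\bibitem[HHT23]{HHT23} B.~Haeupler, D~E.~Hershkowitz and Z.~Tan. Parallel greedy spanners. arXiv:2304.08892, 2023.

\bibitem[HRG22]{HRG22} B.~Haeupler, H.~R\"acke and M.~Ghaffari. Hop-constrained expander decompositions, oblivious routing, and distributed universal optimality. In \emph{STOC}, 2022.

\bibitem[Jan23]{Jan23} O.~Janzer. Rainbow Tur\'an number of even cycles, repeated patterns and blow-ups of cycles. \emph{Israel Journal of Mathematics}, 2023.

\bibitem[KLLT24]{KLLT24} J.~Kim, J.~Lee, H.~Liu and T.~Tran. Rainbow cycles in properly edge-colored graphs. \emph{Combinatorica}, 2024.

\bibitem[KS96]{KS96} J.~Koml\'os and E.~Szemer\'edi. Topological cliques in graphs II. \emph{Combinatorics, Probability and Computing}, 1996.

\bibitem[Led01]{Led01} M.~Ledoux. \emph{The Concentration of Measure Phenomenon}. American Mathematical Society, 2001.

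\bibitem[PT25]{PT25} M.~Parter and E.~Tzalik. Connectivity certificate against bounded-degree faults: Simpler, better and supporting vertex faults. In \emph{SOSA}, 2025.

\bibitem[PoT26]{PoT26} E.~Popova and E.~Tzalik. New greedy spanners and applications. arXiv:2603.17085, 2026.

\end{thebibliography}

\end{document}
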